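\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{\mathrm{TV}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Interleaved Convolution Encryption as a Way to Unconditional Secrecy
in a Fixed Number of Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plain Convolution Encryption hides a message by convolving it with a secret
signal, and has been tested against high-pass filtering. We study its security
against all attacks on an intercepted block. A single convolution fails this
test for every choice of the secret signal. We then interleave all-pass
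convolutions with permutations and phase masks. Retrieval is exact and does not
amplify noise. For long blocks of $N$ samples and a one-time random key, we
prove that the best attacker has advantage $N^{-\Theta(R)}$ after $R$ rounds,
once $R$ exceeds an absolute constant. The encrypted block is then close in
total variation to a uniform point of the sphere, whatever the message. The
fastest random rotation previously known to have this property, the parallel
Kac walk, needs order $\log N$ rounds. A fixed number of rounds reduces the key
from order $N\log N$ to order $N$ random angles. The result is asymptotic and
its constants are large.
\end{abstract}

\maketitle

\section{Introduction}

Chaotic masking adds a message to a chaotic signal that the receiver reproduces
by synchronization \cite{CO}. Rosales-Infante \emph{et al.} \cite{PCE} showed
numerically that this procedure has poor fidelity at low frequencies and is
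exposed to filtering at high frequencies. They proposed Plain Convolution
Encryption (PCE), in which the message is convolved with a Lorenz trajectory.
In their tests PCE returns a text without errors and withstands a high-pass
filter. Other attacks were not examined.

PCE belongs to the family of linear analog ciphers, where the reference method
is Wyner's scrambling by a random rotation \cite{Wyner}. A uniform rotation
reveals only the energy of a block, and so does a Gaussian matrix \cite{BBM},
but both take order $N^2$ operations for $N$ samples. The search for fast
substitutes goes back at least to Sloane \cite{Sloane}. Among the candidates are
random convolutions \cite{Romberg} and the double random phase encoding used in
optics \cite{RJ}.

Few fast transformations are known to make the whole output vector uniform.
Circulant matrices leak information on the autocorrelation of the message
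\cite{BM}. Two randomized Hadamard transforms make each coordinate nearly
Gaussian \cite{BB,ZM}, while the full vector can stay far from uniform
\cite{ZM}. Kac's walk, which rotates one pair of coordinates at a time, does
reach the uniform law in total variation, in order $N\log N$ steps \cite{PS}.
The best result we know is for its parallel version, where a round consists of a
random matching and $N/2$ random rotations. Lu \emph{et al.} \cite{Lu} proved
that $O(\log N+\log(1/\varepsilon))$ such rounds give distance $\varepsilon$,
and Chen \emph{et al.} \cite{Chen} recently treated several vectors at once.
That walk cannot mix in fewer than $\log_2N$ rounds, because a round at most
doubles the number of nonzero coordinates.

In this paper we define Interleaved Convolution Encryption (ICE), whose rounds
consist of a permutation, a phase mask and an all-pass convolution. We prove that
\[
\Theta\!\left(1+\frac{\log(1/\varepsilon)}{\log N}\right)
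\]
rounds are necessary and sufficient for ICE to hold every attacker to advantage
$\varepsilon$. For $\varepsilon$ equal to any fixed negative power of $N$, this
number does not depend on $N$. Compared with the parallel Kac walk, the number
of rounds and the length of the key drop by a factor of order $\log N$, at the
same order of arithmetic cost. Compared with PCE, a test against one attack is
replaced by a proof against all of them.

Section \ref{sec:general} fixes the notation and the measure of security, and
Section \ref{sec:single} applies it to a single convolution. Section
\ref{sec:ice} presents ICE and proves the main theorem, and Section
\ref{sec:conclusions} contains the conclusions. The lemmas are proved in the
appendices.

\section{General transmission}
\label{sec:general}

{\it Loading the message.} A message is a vector $m\in\mathbb C^{N-1}$ with
$\|m\|^2\le N$. This includes every real signal with samples in $[-1,1]$. We
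append the sample $(N-\|m\|^2)^{1/2}$, so that the energy carries no
information. The resulting block $x$ lies on the sphere
\[
\Sp=\{x\in\mathbb C^N:\|x\|^2=N\},
\]
whose uniform probability measure is denoted by $\sigma$.

{\it Message encryption.} The key selects an invertible matrix $U$. The emitter
sends $Ux$ and the receiver applies $U^{-1}$. Each key is used for one block.

{\it Security.} The attacker knows the method and the distribution of the key,
and has unlimited computing power. The \emph{advantage} is
\begin{equation}
\varepsilon=\sup_{x,x'\in\Sp}
\big\|\mathrm{Law}(Ux)-\mathrm{Law}(Ux')\big\|_{\TV},
\label{eq:adv}
\end{equation}
where $\|\mu-\nu\|_{\TV}=\sup_B|\mu(B)-\nu(B)|$. For any prior distribution of
messages, intercepting $Ux$ raises the probability of guessing any property of
the message by at most $\varepsilon$. Indeed, replacing $Ux$ by the encryption
of a fixed block changes the success probability by at most this amount.

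{\it Notation.} Indices run over $0,\dots,N-1$ and $\omega=e^{2\pi i/N}$. The
Fourier matrix is $F_{kj}=N^{-1/2}\omega^{-kj}$. We write
$\langle a,b\rangle=\sum_j\bar a_jb_j$ and $a\cdot b=\Re\langle a,b\rangle$, and
$ab$ is the coordinatewise product. The vector $x^*$ lists the amplitudes
$|x_j|$ in decreasing order. A \emph{mask} is a matrix
$D_\theta=\operatorname{diag}(e^{i\theta_j})$ with independent uniform angles.
We set $L=\log N$. The letters $c,C$ denote positive absolute constants, and
$X\lesssim Y$ means $X\le CL^CY$. A quantity is \emph{negligible} if it is
$O(N^{-k})$ for every $k$. In the upper bounds $N$ exceeds an absolute constant.

\section{Use of a single convolution}
\label{sec:single}

In PCE the encrypted block is the circular convolution $u*x$ with a secret
signal $u$, so that $F(u*x)=\sqrt N\,(Fu)(Fx)$. Retrieval requires $Fu$ to have
no zero entries.

{\it Hacking the message.} The spectra of $x$ and $u*x$ have the same support.
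The monochromatic blocks $x_j=\omega^{kj}$ and $x'_j=\omega^{k'j}$, with
$k\ne k'$, are therefore distinguished with certainty. Hence $\varepsilon=1$ for
every distribution of $u$, chaotic or not. This is an extreme case of the leak
studied in \cite{BM}. Further convolutions do not help, since their composition
is again a convolution.

{\it Fidelity and error.} The receiver divides by $Fu$, which amplifies channel
noise where $|Fu|$ is small. An all-pass signal, with $|Fu|$ constant, avoids
this problem but discloses all of $|Fx|$. The method below keeps the all-pass
convolution and removes this leak.

\section{Sending a message using Interleaved Convolution Encryption}
\label{sec:ice}

\subsection{Encryption and retrieval}

One round of ICE is the matrix
\begin{equation}
U_r=F^{-1}D_r'F\,D_r\,\Pi_r ,
\label{eq:round}
\end{equation}
where $\Pi_r$ is a uniform permutation and $D_r,D_r'$ are masks, all
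independent. The factor $F^{-1}D_r'F$ is an all-pass convolution. With $R$
rounds the encryption matrix is $U=U_R\cdots U_1$. The key contains $2RN$ angles
and $R$ permutations, and both $U$ and $U^{-1}$ are applied in $O(RN\log N)$
operations.

{\it Retrieving the message.} The matrix $U$ is unitary. If the channel adds an
error $e$, the retrieved block has error $U^{-1}e$, of the same norm as $e$.
This holds for every key and every message, whatever its frequency content.

Let $\varepsilon_R$ be the advantage \eqref{eq:adv} for $R$ rounds.

\begin{theorem}\label{thm:main}
There is an absolute constant $N_0$ such that, with $R_0=48009$,
\begin{equation}
N^{-2R}\le\varepsilon_R\le N^{-\lfloor R/R_0\rfloor/2000}
\qquad\text{for all }N\ge N_0,\ R\ge1 .
\label{eq:main}
\end{equation}
Moreover, $\|\mathrm{Law}(Ux)-\sigma\|_{\TV}\le\varepsilon_R$ for every
$x\in\Sp$.
\end{theorem}

The last statement follows by averaging \eqref{eq:adv} over $x'\sim\sigma$,
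since $U$ preserves $\sigma$. Table \ref{tab} compares the methods.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
Method & Advantage & Rounds & Operations & Angles in the key\\
\hline
PCE \cite{PCE} & $1$ & $1$ & $N\log N$ & --\\
Uniform rotation \cite{Wyner} & $0$ & -- & $N^2$ & $N^2$\\
Parallel Kac walk \cite{Lu} & $N^{-a}$ & $\log N$ & $N\log N$ & $N\log N$\\
ICE & $N^{-a}$ & constant & $N\log N$ & $N$\\
\hline
\end{tabular}
\caption{Orders of magnitude for fixed $a>0$. The last two methods also use one
random matching or permutation per round.}
\label{tab}
\end{table}

\subsection{Hacking the message: an attack}

We first prove the lower bound in \eqref{eq:main}. Let $M_4(x)=\sum_j|x_j|^4$,
which takes values in $[N,N^2]$ on $\Sp$. For independent uniform angles,
\[
\E\Big|\sum_jc_je^{i\theta_j}\Big|^4
=2\Big(\sum_j|c_j|^2\Big)^2-\sum_j|c_j|^4 .
\]
Hence $\E M_4(F^{\pm1}D_\theta x)=2N-M_4(x)/N$. Permutations preserve $M_4$, and
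each round contains two of these steps, so
\[
\E M_4(Ux)-\E M_4(Ux')=N^{-2R}\,[M_4(x)-M_4(x')].
\]
For a single pulse $x$ and a constant block $x'$ the bracket equals $N^2-N$,
which is the length of the range of $M_4$. Thus $\varepsilon_R\ge N^{-2R}$.

\subsection{Hacking the message: a bound on all attacks}

Let $K$ be the Markov kernel of one round, $Kg(x)=\E g(U_1x)$, and write $\mu K$
for its action on a probability measure $\mu$. Since a round starts with a
permutation and a mask, $Kg(x)=Kg(x^*)$. For $\mu=f\sigma$, the relative entropy
and the Fisher information are
\[
\Ent(\mu)=\int f\log f\,d\sigma,\qquad
I(\mu)=\int\frac{\|\nabla f\|^2}{f}\,d\sigma ,
\]
where gradients are taken on $\Sp$. The proof rests on three lemmas.

\begin{lemma}\label{lem:sort}
For any $x,x'\in\Sp$, their encryptions $X,X'$ with nine rounds can be coupled
so that $\|X^*-X'^*\|\le N^{-0.003}$ with probability at least $1-N^{-0.003}$.
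\end{lemma}

\begin{lemma}\label{lem:grad}
Let $Q=K^3$, $A=N^{1/500}$ and $\kappa=N^{-1/8000}$. For every smooth real
function $g$, at every point of $\Sp$,
\begin{equation}
\|\nabla Qg\|\le A\,\big(Q(g^2)\big)^{1/2}
+\kappa\,\big(Q\|\nabla g\|^2\big)^{1/2}.
\label{eq:grad}
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:ent}
For every $x\in\Sp$, $\Ent(\delta_xK^2)\le N^2$.
\end{lemma}

The general plan of first bringing two copies close and then merging them is
that of \cite{PS,Lu,Chen}. There the distance shrinks by at best a constant
factor per round. Lemma \ref{lem:sort} instead uses sorting to gain a power of
$N$ per round. Lemma \ref{lem:grad} is an estimate of the type introduced by
Hairer and Mattingly \cite{HM}. It gives control of the encrypted block observed
with a very small noise. We then use entropy to remove that noise.

{\it The heat flow.} Let $H_t=e^{t\Delta}$ be the heat semigroup of $\Sp$. It is
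symmetric and commutes with rotations, hence with $Q$. We use two standard facts
\cite{BGL}. The first is the identity
$\frac{d}{dt}\Ent(\mu H_t)=-I(\mu H_t)$. The second, valid under nonnegative
Ricci curvature, is
\begin{equation}
2t\,\|\nabla H_tf\|^2\le H_t(f^2)-(H_tf)^2 .
\label{eq:BL}
\end{equation}
The spherical harmonics of degree $k$ have eigenvalue $k(k+2N-2)/N\ge k$ for
$-\Delta$, and multiplicity at most $\binom{k+2N-1}{k}$. For $t\le1$ the density
of any $\mu H_t$ is therefore at most
\begin{equation}
\sum_{k\ge0}\binom{k+2N-1}{k}e^{-kt}=(1-e^{-t})^{-2N}\le(2/t)^{2N}.
\label{eq:heat}
\end{equation}
From now on $t_0=N^{-4}$ and $n=16000$, so that $\kappa^n=N^{-2}$ and
$R_0=9+3n$.

{\it Security with a small noise.} Let $f$ be smooth with $0\le f\le1$, and put
$g=Q^nH_{2t_0}f$. By \eqref{eq:BL}, $\|\nabla H_{2t_0}f\|\le N^2$. Applying
\eqref{eq:grad} $n$ times gives
\[
\|\nabla g\|\le\frac{A}{1-\kappa}+\kappa^nN^2\le3A .
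\]
We have $0\le g\le1$ and $g(x)=g(x^*)$, and arcs on $\Sp$ are at most $\pi/2$
times their chords. Lemma \ref{lem:sort} then gives
\[
|K^9g(x)-K^9g(x')|\le5AN^{-0.003}+N^{-0.003}\le6N^{-0.001}.
\]
Taking the supremum over $f$,
\begin{equation}
\big\|\delta_xK^{R_0}H_{2t_0}-\delta_{x'}K^{R_0}H_{2t_0}\big\|_{\TV}
\le6N^{-0.001}.
\label{eq:noisy}
\end{equation}

{\it Removing the noise.} For $\mu$ of finite entropy define
\[
\mathcal E(\mu)=\Ent(\mu)-\Ent(\mu H_{t_0})=\int_0^{t_0}I(\mu H_t)\,dt .
\]
Fix $0<t\le t_0$ and let $\nu=\mu H_t$. Then $\nu Q=(\mu Q)H_t$. Let $f$ and
$f'$ be the densities of $\nu$ and $\nu Q$, which are smooth and positive, and
put $\ell=\log f'$. By \eqref{eq:heat}, and because $s\log^2s\le1$ on $(0,1]$,
\[
\Big(\int\ell^2f'\,d\sigma\Big)^{1/2}\le\Lambda_t:=3N\log(2/t).
\]
Since $Q$ commutes with $\Delta$,
\[
I(\nu Q)=-\int(\Delta\ell)f'\,d\sigma=-\int(\Delta Q\ell)f\,d\sigma
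=\int\nabla Q\ell\cdot\nabla f\,d\sigma .
\]
Lemma \ref{lem:grad} and the Cauchy--Schwarz inequality yield
\[
I(\nu Q)\le I(\nu)^{1/2}\big[A\Lambda_t+\kappa I(\nu Q)^{1/2}\big],
\qquad\text{hence}\qquad
I(\nu Q)\le2\kappa^2I(\nu)+A^2\kappa^{-2}\Lambda_t^2 .
\]
We integrate over $t\in(0,t_0)$. Since
$\int_0^{t_0}\Lambda_t^2\,dt\lesssim N^{-2}$, the result is
\begin{equation}
\mathcal E(\mu Q)\le2\kappa^2\,\mathcal E(\mu)+N^{-3/2}.
\label{eq:contract}
\end{equation}
Entropy does not increase under $K$, so Lemma \ref{lem:ent} gives
$\mathcal E(\delta_xK^9)\le N^2$. After $n$ applications of \eqref{eq:contract},
the measure $\mu_x=\delta_xK^{R_0}$ satisfies
\[
\mathcal E(\mu_x)\le2^nN^{-2}+2N^{-3/2}\le N^{-1}.
\]
Let $f$ now be the density of $\mu_x$. The symmetry of $H_{t_0}$ and Jensen's
inequality give the known recovery inequality (see, e.g., \cite{LW})
\[
\mathcal E(\mu_x)=\int f\,\big(\log f-H_{t_0}\log H_{t_0}f\big)\,d\sigma
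\ge\int f\log\frac{f}{H_{2t_0}f}\,d\sigma .
\]
By Pinsker's inequality, $\|\mu_x-\mu_xH_{2t_0}\|_{\TV}\le N^{-1/2}$. Together
with \eqref{eq:noisy}, this shows that
\[
\varepsilon_{R_0}\le6N^{-0.001}+2N^{-1/2}\le N^{-1/2000}.
\]
Finally, $\varepsilon_R$ is the Dobrushin coefficient of $K^R$, so
$\varepsilon_{R+R'}\le\varepsilon_R\varepsilon_{R'}$. This completes the proof
of Theorem \ref{thm:main}. \qed

\subsection{Sending a text message with a finite key}

In a digital key each angle has $b$ bits. To hide the resulting discreteness,
the emitter adds independent complex Gaussian noise of variance $s^2$ to each
encrypted sample. The receiver does not need to know this noise.

\begin{corollary}
Let the mask entries be uniform $2^b$-th roots of unity, and add noise as above.
The key has at most $R\,(2Nb+\lceil\log_2N!\rceil)$ bits, the retrieval error is
white Gaussian noise of variance $s^2$, and the advantage is at most
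$\varepsilon_R+8R\,2^{-b}\sqrt N/s$.
\end{corollary}

\begin{proof}
White Gaussian noise is invariant under $U^{-1}$. Rounding continuous angles
produces the discrete key and changes $Ux$ by at most $2\pi R\,2^{-b}\sqrt N$.
Two noise distributions whose centers are at distance $d$ differ by at most
$d/(s\sqrt\pi)$ in total variation. Apply this to both messages in
\eqref{eq:adv}, and use $4\sqrt\pi<8$.
\end{proof}

Suppose that character codes below $300$ are divided by $300$, as in \cite{PCE},
and placed one per sample. Rounding then returns the entire text with
probability at least $1-N\exp[-(600s)^{-2}]$.

{\it Length of the key.} Fix $a>0$ and take $s=N^{-a}$. A constant $R$ and
$b=O(\log N)$ give advantage $N^{-a}$ with $O(N\log N)$ key bits. At this noise
level an alphabet of $\lfloor N^{a/2}\rfloor$ values per sample is retrieved
with probability tending to one. Shannon's counting argument \cite{Shannon}
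shows that no cipher does this with a key of smaller order. Indeed, suppose that
a cipher for $\mathcal M$ messages has error probability and advantage at most
$1/4$. Encrypt one fixed message and decrypt the result with every key. Each of
the $\mathcal M$ messages appears in this list with probability at least $1/2$,
so there are at least $\mathcal M/2$ keys. Here this amounts to
$\Omega(N\log N)$ bits.

\section{Conclusions}
\label{sec:conclusions}

Convolution encryption was studied against an attacker with unlimited resources.
One convolution allows certain messages to be distinguished without error. A
fixed number of convolutions, interleaved with permutations and masks, makes the
encryption of every message nearly uniform on the sphere, with exact and stable
retrieval. The advantage decays as $N^{-\Theta(R)}$, and the key length for
finely resolved signals is of optimal order. The proof applies unchanged to the
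Fourier transform of any product of cyclic groups, so it also covers images and
the Walsh--Hadamard transform with continuous masks.

The result has definite limits. The constants $R_0$ and $N_0$ are very large,
and we make no claim for practical block lengths. The key must be random and
used once. By the counting argument above, a short key such as a few Lorenz
parameters cannot give unconditional secrecy for long messages. A modular
one-time pad is of course perfectly secret; the contribution here concerns
linear ciphers that preserve energy and do not amplify noise. Finding the
smallest sufficient number of rounds, and deciding whether the permutations can
be omitted, are left for future work.

\appendix

\section{Comparison with Gaussian noise after one round}

We use three elementary facts. First, by Hoeffding's inequality, for a fixed
vector $z$ each coordinate of $F^{\pm1}D_\theta z$ exceeds $s\|z\|/\sqrt N$ in
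modulus with probability at most $4e^{-s^2/4}$. This is the flattening property
of \cite{AC}. It implies
\begin{equation}
\|F^{\pm1}D_\theta z\|_\infty\le L\|z\|/\sqrt N
\ \text{ outside a negligible event},\qquad
\E\|F^{\pm1}D_\theta z\|_\infty^2\lesssim\|z\|^2/N .
\label{eq:flat}
\end{equation}
Second, a smooth function of independent uniform angles satisfies the Poincar\'e
inequality $\operatorname{Var}h\le\E\|\nabla_\theta h\|^2$. Third,
\begin{equation}
\E\exp\Big(i\Re\sum_jc_je^{i\theta_j}\Big)=\prod_jJ_0(|c_j|),
\label{eq:bessel}
\end{equation}
where, for $s>0$, the Bessel function satisfies
\begin{equation}
|J_0(s)-e^{-s^2/4}|\le Cs^4,\qquad
|J_0(s)|\le e^{-c\min(s^2,1)},\qquad
|J_0(s)|\le Cs^{-1/2}.
\label{eq:J0}
\end{equation}
A \emph{standard Gaussian vector} has independent circular complex Gaussian
entries of variance one. The quadratic Wasserstein distance is denoted by $W_2$.

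\begin{lemma}\label{lem:gauss}
Let $x,w\in\Sp$ with $\langle x,w\rangle=0$, and let $\nu$ be the empirical
measure of the $N$ points $((U_1x)_k,(U_1w)_k)\in\mathbb C^2$. Let $\nu'$ be
that of the points $(\gamma_k,\gamma'_k)$, where $\gamma,\gamma'$ are standard
Gaussian vectors, independent of each other and of $U_1$. Then
$\E W_2^2(\nu,\nu')\le N^{-1/8}$.
\end{lemma}

\begin{proof}
Put $v=FD_1\Pi_1x$ and $\zeta=FD_1\Pi_1w$. Outside a negligible event both have
sup norm at most $L$; condition on such values. For $\xi\in\mathbb C^2$, the
vector $z=\bar\xi_1v+\bar\xi_2\zeta$ has $\|z\|^2=N|\xi|^2$ and
$\|z\|_\infty\le2L|\xi|$. The characteristic function of $\nu$ is
\[
\hat\nu(\xi)=\frac1N\sum_k\exp\big(i\Re(F^{-1}D_1'z)_k\big).
\]
By \eqref{eq:bessel} and \eqref{eq:J0}, its mean differs from $e^{-|\xi|^2/4}$
by at most $\min(2,CL^2|\xi|^4/N)$. By the Poincar\'e inequality its variance is
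at most $C\|z\|_\infty^2/N$. Also, $\hat\nu'(\xi)$ has mean $e^{-|\xi|^2/4}$ and
variance at most $1/N$. Removing the conditioning,
\[
\E|\hat\nu(\xi)-\hat\nu'(\xi)|^2\lesssim(1+|\xi|)^4/N .
\]

Let $p,p'$ be the densities obtained by convolving $\nu,\nu'$ with the centered
Gaussian law on $\mathbb R^4$ of covariance $r^2$, where $r\le1$. This moves
each measure by at most $2r$ in $W_2$. Plancherel's formula gives
$\E\|p-p'\|_{L^2}^2\lesssim r^{-8}/N$. Leaving the common part of $p$ and $p'$
in place shows that
\[
W_2^2(p,p')\le2\int_{\mathbb R^4}|y|^2\,|p(y)-p'(y)|\,dy .
\]
The region $|y|>L$ has negligible expected contribution, since all the points
have uniformly subgaussian tails. The region $|y|\le L$ contributes at most
$CL^4\|p-p'\|_{L^2}$. Hence $\E W_2^2(\nu,\nu')\lesssim r^2+r^{-4}N^{-1/2}$.
Taking $r=N^{-1/12}$ gives $\E W_2^2(\nu,\nu')\lesssim N^{-1/6}$, which proves
the lemma.
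\end{proof}

\section{Matching the sorted amplitudes: proof of Lemma \ref{lem:sort}}

Put $\delta(x,x')=\|x^*-x'^*\|/\sqrt N$. This is the $W_2$ distance between the
empirical measures of the amplitudes. In the first round we use independent
keys, and compare both outputs with the same Gaussian vector by Lemma
\ref{lem:gauss}, with any admissible $w$. This gives $\E\delta^2\le4N^{-1/8}$.
Thus $\delta\le N^{-1/20}$ after one round, except with probability
$4N^{-1/40}$.

In each later round we sort the amplitudes of both blocks and apply the same key
to both. This is a valid coupling, because the law of $U_rx$ depends only on
$x^*$. We claim that if $\delta=\delta(x,x')\le N^{-1/20}$, then the outputs
$y,y'$ satisfy
\begin{equation}
\delta(y,y')^2\le N^{-0.505}\,\delta
\quad\text{with probability at least }1-N^{-0.004}.
\label{eq:step}
\end{equation}
Eight applications give $\delta\le N^{-\beta}$ with
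$\beta=0.505-0.455/256>0.503$. The total failure probability is at most
$4N^{-1/40}+8N^{-0.004}\le N^{-0.003}$, so the lemma follows from
\eqref{eq:step}.

{\it Reduction to an integral.} Write $v=FD_r\Pi_rx^*$ and
$y=F^{-1}D_\theta v$, and likewise $v',y'$. By \eqref{eq:flat}, outside a
negligible event,
\begin{equation}
\|v\|_\infty,\ \|v'\|_\infty,\ \|y\|_\infty,\ \|y'\|_\infty\le L,\qquad
\|v-v'\|_\infty,\ \|y-y'\|_\infty\le L\delta .
\label{eq:good}
\end{equation}
Fix $v,v'$ satisfying their bounds in \eqref{eq:good}, and take expectations
over $\theta$. Define
\[
B(\rho)=\frac1N\sum_kJ_0(\rho|y_k|),
\]
and define $B'$ in the same way from $y'$. Let $h(t)$ be the difference between
the empirical distribution functions of $|y_k|$ and $|y'_k|$. It vanishes for
large $t$, and almost surely near $t=0$. Integration by parts gives
$B-B'=\rho\int J_1(\rho t)h(t)\,dt$. Plancherel's formula for the Hankel
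transform then gives
\[
\mathcal J:=\int_0^\infty h(t)^2\,\frac{dt}t
=\int_0^\infty(B-B')^2\,\frac{d\rho}\rho .
\]
We show that $\E\mathcal J\lesssim N^{-1.02}$, by splitting the last integral at
$\rho_0=N^{1/50}$.

{\it Low frequencies.} By \eqref{eq:bessel} and \eqref{eq:J0}, both $\E B$ and
$\E B'$ equal $e^{-\rho^2/4}+O(L^2\rho^4/N)$. The function
$\phi(z)=J_0(\rho|z|)$ on $\mathbb C$ is an average of plane waves of wave
number $\rho$. Its gradient and Hessian therefore have norms at most $\rho$ and
$\rho^2$. With $\nabla\phi$ applied coordinatewise,
\[
\partial_{\theta_j}B=\frac1N\,(ie^{i\theta_j}v_j)\cdot(F\nabla\phi(y))_j .
\]
Using $\|y-y'\|=\sqrt N\delta$, we obtain
\[
\|\nabla_\theta(B-B')\|
\le\frac1N\big(\|v-v'\|_\infty\,\rho\sqrt N
+\|v'\|_\infty\,\rho^2\sqrt N\delta\big)
\le\frac{L\delta(\rho+\rho^2)}{\sqrt N}.
\]
The Poincar\'e inequality gives
$\E(B-B')^2\lesssim\delta^2(\rho^2+\rho^4)/N+\rho^8/N^2$. So the range
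$\rho\le\rho_0$ contributes
$\lesssim\delta^2\rho_0^4/N+\rho_0^8/N^2\lesssim N^{-1.02}$.

{\it High frequencies.} Here we bound $\E B^2$; the same argument bounds
$\E B'^2$. Writing each $J_0$ as an average of plane waves and applying
\eqref{eq:bessel}, we find
\begin{equation}
\E B^2=\frac1N\sum_{s=0}^{N-1}\E_\alpha\prod_j
J_0\!\Big(\frac{\rho|v_j|}{\sqrt N}\,|1+e^{i\alpha}\omega^{js}|\Big),
\label{eq:B2}
\end{equation}
where $\alpha$ is a uniform angle. Since $\|v\|^2=N$ and $\|v\|_\infty\le L$,
the set $\Gamma=\{j:|v_j|\ge1/2\}$ has at least $N/(2L^2)$ elements. Put
$m_s=|\Gamma|^{-1}\sum_{j\in\Gamma}\omega^{js}$ and
$\rho_*=\min(\rho,\sqrt N)$. By \eqref{eq:J0}, the product in \eqref{eq:B2} has
modulus at most
\[
\exp\big[-c\rho_*^2L^{-2}\big(1+\Re(e^{i\alpha}m_s)\big)\big].
\]
Parseval's identity gives $\sum_s|m_s|^2=N/|\Gamma|\le2L^2$, so at most $8L^2$
values of $s$ have $|m_s|>1/2$. For these values we use
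$1+|m_s|\cos\alpha\ge(1+\cos\alpha)/2$, which bounds the average over $\alpha$
by $CL/\rho_*$. For $\rho\ge\rho_0$ it follows that
\[
\E B^2\le e^{-c\rho_*^2/L^2}+\frac{CL^3}{N\rho_*}\lesssim N^{-1.02}.
\]
The range $\rho_0\le\rho\le N^4$ thus contributes $\lesssim N^{-1.02}$. For
$\rho\ge N^4$ we keep a single factor $j\in\Gamma$ in \eqref{eq:B2}. Since
$|1+e^{i\alpha}|^{-1/2}$ is integrable, \eqref{eq:J0} gives
$\E B^2\le CN^{1/4}\rho^{-1/2}$. This range contributes $O(N^{-7/4})$.

{\it End of the proof.} By Markov's inequality, $\mathcal J\le N^{-1.015}$
except with probability $\lesssim N^{-0.005}$. When this bound and
\eqref{eq:good} hold,
\[
\frac1N\sum_k|y^*_k-y'^*_k|=\int_0^L|h(t)|\,dt\le L\sqrt{\mathcal J}
\le LN^{-0.5075}.
\]
Sorting does not increase distances in the sup norm, so
$\|y^*-y'^*\|_\infty\le L\delta$. Multiplying the two bounds gives
$\delta(y,y')^2\le L^2N^{-0.5075}\delta$, which proves \eqref{eq:step}. \qed

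\section{Absorbing a change of the message in the key: proof of Lemma
\ref{lem:grad}}

We regard $\mathbb C^N$ as $\mathbb R^{2N}$ with the product $a\cdot b$, and set
$\eta=N^{-1/1000}$. For $v\in\mathbb C^N$ define a real linear map
$T=T(v):\mathbb R^N\times\mathbb R^N\to\mathbb C^N$ and two associated
operators by
\[
T(\alpha,\beta)=i\alpha v+F(i\beta\,F^{-1}v),\qquad
M=TT^{\mathsf T},\qquad G(v)=\eta\,(M+\eta)^{-1}.
\]
The map $T(v)$ is real linear in $v$, and
\begin{equation}
T^{\mathsf T}h=\big(\Im(\bar vh),\ \Im(\overline{F^{-1}v}\,F^{-1}h)\big),
\qquad \|T(v)\|\le\|v\|_\infty+\|F^{-1}v\|_\infty .
\label{eq:T}
\end{equation}
We also have $0\le G\le1$ and
$\|T^{\mathsf T}(M+\eta)^{-1}\|\le1/(2\sqrt\eta)$.

\subsection{Few directions are missed by the masks}

The next lemma uses spectral averaging, in the spirit of Wegner \cite{Wegner}.

\begin{lemma}\label{lem:wegner}
If $v$ is a standard Gaussian vector, then $\E\tr G(v)\le CN\eta^{1/3}$.
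\end{lemma}

\begin{proof}
The vector $y=F^{-1}v$ is also standard Gaussian. Put
$\Psi=\operatorname{diag}(v_j^2/|v_j|^2)$ and
$\Phi=\operatorname{diag}(y_k^2/|y_k|^2)$. The maps $S_1h=\Psi\bar h$ and
$S_2h=F\Phi\,\overline{F^{-1}h}$ are real orthogonal reflections. Let
$P_i=(1-S_i)/2$ be the corresponding projections. By \eqref{eq:T},
\[
M=\operatorname{diag}(|v_j|^2)\,P_1+F\operatorname{diag}(|y_k|^2)F^{-1}P_2 .
\]
Take $\tau=\eta^{1/3}$. Then $M+\tau P_0\ge\tau(P_1+P_2)$ for some $P_0\ge0$
whose rank is at most the number of coordinates of $v$ and $y$ with squared
modulus below $\tau$. In particular, $\E\operatorname{rank}P_0\le2\tau N$.

The product $V=S_1S_2=\Psi F^{-1}\bar\Phi F^{-1}$ is a complex unitary matrix,
and
\[
\|(V-1)h\|^2=4\|(P_1-P_2)h\|^2\le8\,h\cdot(P_1+P_2)h .
\]
Let $e^{i\vartheta_1},\dots,e^{i\vartheta_N}$ be its eigenvalues. Monotonicity
and interlacing of eigenvalues give
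\[
\tr G\le\operatorname{rank}P_0
+2\sum_k\Big(1+\frac{\tau}{8\eta}|e^{i\vartheta_k}-1|^2\Big)^{-1}.
\]
Set $q=1-3\eta^{1/3}$, so that $q/(1-q)^2\le\tau/(8\eta)$. Each term of the sum
is then at most
\[
\frac{(1-q)^2}{|1-qe^{i\vartheta_k}|^2}
=\frac{1-q}{1+q}\sum_{l\in\mathbb Z}q^{|l|}e^{il\vartheta_k}.
\]
It is enough to prove that the complex traces satisfy
\begin{equation}
|\E\tr V^l|\le C\,l\,N^{2/3}\qquad(l\ge1).
\label{eq:traces}
\end{equation}
Indeed, this gives
$\E\tr G\le C[\tau N+(1-q)N+N^{2/3}/(1-q)]\le CN\eta^{1/3}$.

Let $s=N^{-1/6}$ and $\chi(z)=\bar z^2/\max(|z|,s)^2$. This function is bounded
by $1$ and is $2/s$-Lipschitz. Define $\hat V$ by replacing $\bar\Phi$ in $V$
with $\operatorname{diag}\chi(y_k)$. The expected rank of $V-\hat V$ is at most
$s^2N$, and both matrices are contractions. Hence
$\E|\tr V^l-\tr\hat V^l|\le2lN^{2/3}$.

Fix $j$, and let $e_j$ be the $j$th basis vector. Define $\hat V_j$ like
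$\hat V$, with the same $\Psi$ but with $y$ replaced by $F^{-1}(v-v_je_j)$. Each
coordinate of $y$ changes by $|v_j|/\sqrt N$ in modulus, so
\[
\|\hat V^l-\hat V_j^{\,l}\|\le\frac{2l|v_j|}{s\sqrt N}=2l|v_j|N^{-1/3}.
\]
Given the other coordinates of $v$, the entry $(\hat V_j^{\,l})_{jj}$ is a
polynomial in $\Psi_{jj}$. It has no constant term, because its leftmost factor
is $\Psi_{jj}$. Since $\Psi_{jj}$ is uniform on the unit circle, this entry has
mean zero. Summing over $j$ gives $|\E\tr\hat V^l|\le2lN^{2/3}$, and
\eqref{eq:traces} follows.
\end{proof}

\subsection{Integration by parts}

Fix $x\in\Sp$. The function $Qg$ is invariant under multiplication of $x$ by a
phase, so its gradient is orthogonal to both $x$ and $ix$. It therefore suffices
to bound $\nabla Qg(x)\cdot w$ for $w\in\Sp$ with $\langle x,w\rangle=0$.

Write $D_2'=D_\theta$, and insert an independent mask $D_\varphi$ between the
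second and third rounds. This does not change the law of the product, because
the third round absorbs it. Thus
\[
U=U_3D_\varphi F^{-1}D_\theta FD_2\Pi_2U_1 .
\]
Put
\[
v=D_\theta FD_2\Pi_2U_1x,\qquad \zeta=D_\theta FD_2\Pi_2U_1w,\qquad
O=U_3D_\varphi F^{-1}.
\]
Then $Ux=Ov$ and $Uw=O\zeta$. The derivative of $Ux$ with respect to the angles
$(\theta,\varphi)$ is $O\,T(v)$. On the torus of these angles consider the
smooth vector field
\[
Z=T^{\mathsf T}h,\qquad h=(M+\eta)^{-1}\zeta .
\]
Since $\zeta=TZ+G(v)\zeta$, integration by parts on the torus gives
\begin{equation}
\nabla Qg(x)\cdot w=\E\,\nabla g(Ux)\cdot Uw
=-\E\big[g(Ux)\operatorname{div}Z\big]
+\E\big[\nabla g(Ux)\cdot OG(v)\zeta\big].
\label{eq:ibp}
\end{equation}
As $\|w\|=\sqrt N$, inequality \eqref{eq:grad} follows from \eqref{eq:ibp} and
the Cauchy--Schwarz inequality once we show that
\begin{equation}
\E(\operatorname{div}Z)^2\le NA^2,\qquad \E\|G(v)\zeta\|^2\le N\kappa^2 .
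\label{eq:two}
\end{equation}

{\it The divergence.} Write $Z=(\alpha,\beta)$ and
$\partial_j=\partial_{\theta_j}$. The field does not depend on $\varphi$, so two
integrations by parts give
\[
\E(\operatorname{div}Z)^2
=\E\sum_{j,k}\partial_j\alpha_k\,\partial_k\alpha_j
\le\E\sum_j\|\partial_jZ\|^2 .
\]
Differentiating the definition of $Z$,
\[
\partial_jZ=\big[1-T^{\mathsf T}(M+\eta)^{-1}T\big](\partial_jT)^{\mathsf T}h
+T^{\mathsf T}(M+\eta)^{-1}\big[\partial_j\zeta-(\partial_jT)Z\big],
\]
and the first bracket has norm at most $1$. Here
$\partial_j\zeta=i\zeta_je_j$ and $\partial_jT=T(iv_je_j)$. All entries of
$F^{-1}e_j$ have modulus $N^{-1/2}$, so
\[
\|(\partial_jT)^{\mathsf T}h\|^2\le|v_j|^2\big(|h_j|^2+\|h\|^2/N\big),\qquad
\|(\partial_jT)Z\|^2\le2|v_j|^2\big(\alpha_j^2+\|\beta\|^2/N\big).
\]
We sum over $j$ and use $\|h\|^2\le N/\eta^2$ and $\|Z\|^2\le N/\eta$. This
gives $\sum_j\|\partial_jZ\|^2\le CN(1+\|v\|_\infty^2)/\eta^2$. By
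\eqref{eq:flat}, $\E(\operatorname{div}Z)^2\lesssim N^{1+1/500}$, which implies
the first bound in \eqref{eq:two}.

{\it The remainder.} Take $\gamma,\gamma'$ as in Lemma \ref{lem:gauss},
independent of all the keys. The distance $W_2$ between two empirical measures
of $N$ points is attained by a matching. Hence there is a permutation $\pi$,
depending only on $U_1,\gamma,\gamma'$, with
\[
\E\big(\|U_1x-\pi\gamma\|^2+\|U_1w-\pi\gamma'\|^2\big)\le N^{7/8}.
\]
Define $\tilde v=D_\theta FD_2\Pi_2\pi\gamma$ and
$\tilde\zeta=D_\theta FD_2\Pi_2\pi\gamma'$. The permutation $\Pi_2\pi$ is
uniform and independent of $(\gamma,\gamma')$. So $\tilde v$ and $\tilde\zeta$
are independent standard Gaussian vectors, and
$\E\|\zeta-\tilde\zeta\|^2\le N^{7/8}$. Applying \eqref{eq:flat} to $D_2$ and to
$D_\theta$, and then \eqref{eq:T}, gives
\[
\E\|T(v)-T(\tilde v)\|^2\lesssim N^{-1/8}.
\]
With $\tilde T=T(\tilde v)$ and $\tilde M=\tilde T\tilde T^{\mathsf T}$, the
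resolvent identity reads
\[
G(v)-G(\tilde v)=\eta(M+\eta)^{-1}
\big[(\tilde T-T)\tilde T^{\mathsf T}+T(\tilde T-T)^{\mathsf T}\big]
(\tilde M+\eta)^{-1}.
\]
Hence $\|G(v)-G(\tilde v)\|\le\|T-\tilde T\|/\sqrt\eta$. By independence,
$\E\|G(\tilde v)\tilde\zeta\|^2=\frac12\E\tr G(\tilde v)^2\le\E\tr G(\tilde v)$.
Lemma \ref{lem:wegner} now yields
\begin{align*}
\E\|G(v)\zeta\|^2
&\le3N\,\E\|G(v)-G(\tilde v)\|^2+3\,\E\|\zeta-\tilde\zeta\|^2
+3\,\E\|G(\tilde v)\tilde\zeta\|^2\\
&\lesssim N\big(N^{-1/8}\eta^{-1}+\eta^{1/3}\big)\lesssim N^{1-1/3000}.
\end{align*}
Since $\kappa^2=N^{-1/4000}$, this implies the second bound in \eqref{eq:two}.
\qed

\section{Entropy of the encrypted block: proof of Lemma \ref{lem:ent}}

The second round absorbs an additional mask and does not increase entropy. It
therefore suffices to bound the entropy of $D_\varphi U_1x$.

Let $a_k=|(FD_1\Pi_1x)_k|$. Some coordinate of $x$ has modulus at least $1$.
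Averaging over the angle that multiplies it, and using Jensen's formula
$\E\log|c_0+c_1e^{i\theta}|\ge\log|c_1|$, we get
\begin{equation}
\E\log a_k\ge-L/2 .
\label{eq:loga}
\end{equation}
In particular, all $a_k$ are positive almost surely. By convexity of entropy we
may condition on $a$ and average at the end.

Given $a$, the block $U_1x$ has the law of $y=F^{-1}D_\theta a$. The phases of
$D_\varphi y$ are uniform and independent of its amplitudes, as they are under
$\sigma$. Put $p_k=|y_k|^2$. Under $\sigma$ the vector $(p_1,\dots,p_{N-1})$ is
uniform on a simplex of volume $N^{N-1}/(N-1)!\le e^N$. So if this vector has
density $\varrho$ given $a$, the conditional entropy is at most
$N+\int\varrho\log\varrho$.

Let $\mathcal D=\det(\partial p_k/\partial\theta_j)_{1\le j,k\le N-1}$ and
$z_j=e^{i\theta_j}$. The entries of this Jacobian are
\[
\frac{\partial p_k}{\partial\theta_j}=\frac{ia_j}{N}\sum_{l\ne j}a_l
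\big(z_jz_l^{-1}\omega^{k(j-l)}-z_lz_j^{-1}\omega^{k(l-j)}\big).
\]
The lowest power of $z_0$ in each entry is $z_0^{-1}$, with coefficient
$ia_0a_jz_j\omega^{kj}/N$. By the cofactor formula for the inverse of the
Fourier matrix, $|\det(\omega^{kj})_{1\le j,k\le N-1}|=N^{N/2-1}\ge1$. Thus
$z_0^{N-1}\mathcal D$ is a polynomial in $z_0$ whose constant term has modulus
at least $(a_0/N)^{N-1}\prod_{j\ge1}a_j$. Jensen's formula gives
\begin{equation}
\E_\theta\log|\mathcal D|\ge(N-1)\log(a_0/N)+\sum_{j\ge1}\log a_j .
\label{eq:mahler}
\end{equation}
In particular, $\mathcal D\ne0$ almost everywhere, so the density $\varrho$
exists.

Both $p$ and $\mathcal D$ are invariant under a common shift of the angles, so
we can now fix $\theta_0=0$. Prescribing $p_1,\dots,p_{N-1}$ gives $2(N-1)$
quadratic equations in the variables $\cos\theta_j,\sin\theta_j$, counting the
equations of the circles. By B\'ezout's theorem there are at most $4^{N-1}$
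solutions with $\mathcal D\ne0$. For almost every $p$, the value $\varrho(p)$ is
the sum of $(2\pi)^{1-N}/|\mathcal D|$ over these solutions. The log-sum
inequality and a change of variables give
\[
\int\varrho\log\varrho
\le\E_\theta\log\frac{4^{N-1}}{(2\pi)^{N-1}|\mathcal D|}
\le-\E_\theta\log|\mathcal D| .
\]
Averaging over $a$ with \eqref{eq:loga} and \eqref{eq:mahler}, we conclude that
$\Ent(\delta_xK^2)\le N+2NL\le N^2$. \qed

\end{document}
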